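\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\newcommand\OO{\mathcal{O}}
\newcommand\CL{\mathrm{Cl}}
\newcommand\N{\mathrm{N}}
\newcommand\mm{\mathfrak{m}}
\newcommand\nn{\mathfrak{n}}
\newcommand\pp{\mathfrak{p}}
\newcommand\ee{\mathbf{e}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\leg[2]{\left(\frac{#1}{#2}\right)}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\title{\sffamily\bfseries On the error term for the $16$-rank of class groups of $\Q(\sqrt{-2p})$ for primes $p\equiv 1\bmod 4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koymans and Milovic proved that the spin symbol governing the $16$-rank of the class group of $\Q(\sqrt{-2p})$, summed over the primes $p\equiv1\bmod 4$ up to $X$, is $O(X^{1-1/3200})$. We improve this unconditionally to $O(X^{5/6+\epsilon})$.
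\end{abstract}

\section{Introduction}
In families of quadratic fields parametrized by one prime, the known density theorems for the $16$-rank of the class group rest on Vinogradov's method, as developed for spin symbols in \cite{FI, FIMR}. Milovic \cite{Mil1} treated $\Q(\sqrt{-2p})$ for $p\equiv-1\bmod 4$, and Koymans and Milovic \cite{KM} treated $p\equiv 1\bmod 4$. Results for $\Q(\sqrt{-p})$, $\Q(\sqrt{2p})$ and $\Q(\sqrt{-3p})$ followed \cite{Koy, Mil2, Pic}. In this paper we return to the family of \cite{KM} and raise the saving in the error term from $X^{1/3200}$ to $X^{1/6-\epsilon}$.

For a prime $p\equiv1\bmod4$, write $h(-8p)$ for the order of the class group $\CL(-8p)$ of $\Q(\sqrt{-2p})$. The $2$-part of this group is cyclic, so its $8$- and $16$-ranks are recorded by
\[
e_p:=\begin{cases}1&\text{if }16\mid h(-8p),\\ -1&\text{if }h(-8p)\equiv 8\bmod 16,\\ 0&\text{if }8\nmid h(-8p).\end{cases}
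\]
By \cite[Theorem 1]{KM}, the sum of $e_p$ over $p\le X$ is $O(X^{1-1/3200})$. The same exponent appears in the refinement in \cite[Section 2]{Mil2}, and to our knowledge it has not been lowered since. We prove

\begin{theorem}\label{main}
For every $\epsilon>0$ and all $X\geq2$, we have
\[
\sum_{\substack{p\le X\\ p\equiv1\bmod 4}}e_p\ll_\epsilon X^{\frac56+\epsilon}.
\]
\end{theorem}

Since $8\mid h(-8p)$ exactly when $p$ splits completely in $\Q(\zeta_8,\sqrt[4]2)$ \cite{Ste}, this gives

\begin{corollary}
Let $\pi^*(X)$ count the primes $p\le X$ that split completely in $\Q(\zeta_8,\sqrt[4]2)$. Then
\[
\#\{p\le X:\ p\equiv1\bmod4,\ 16\mid h(-8p)\}=\tfrac12\pi^*(X)+O_\epsilon\big(X^{\frac56+\epsilon}\big).
\]
\end{corollary}

We start from the symbol of \cite{KM} and use the twisted multiplicativity and the field lowering found there. We show that, up to a factor depending only on congruence classes modulo $16$, the symbol at $x+y\zeta_8$ is the quadratic residue symbol $(x/y)$ in $\Z[i]$. In the sums of type~I we can then replace Burgess's bound by Poisson summation in $x$. The sum over $y$ becomes a Hecke $L$-function, which we bound on average. This is in effect the Fourier expansion of a metaplectic Eisenstein series (compare \cite{GH}, and \cite{Sou} for the treatment of the Gauss sums). Friedlander and Iwaniec \cite[Section 23]{FI} suggested such a connection for their symbol. Our derivation uses no automorphic theory. For the sums of type~II we use Heath-Brown's quadratic large sieve \cite{HB1}, extended to number fields by Goldmakher and Louvel \cite{GL}.

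The closest analytic precedents are the bounds with exponent $5/6$ for Gauss sums over primes, due to Heath-Brown \cite{HB2} in the cubic case and to David, Dunn, Hamieh and Lin \cite{DDHL} in the quartic case. We divide the ranges as in \cite{DDHL}, where the sum carries a smooth weight. To reach a sharp cutoff at no cost in the exponent, we smooth each sum of type~I on a scale depending on its modulus, and treat the remainder as a bilinear sum over a short interval.

We do not claim that $5/6$ is the true exponent, and we obtain nothing about the $32$-rank. The obstacle to a smaller exponent comes from products of three primes of norm about $X^{1/3}$, on which the large sieve saves only $X^{1/6}$.

\section{Encoding the $16$-rank of $\CL(-8p)$ into a sequence $\{a_\nn\}_\nn$}
Put $\zeta=e^{\pi i/4}$ and $M=\Q(\zeta)\subset\C$. The ring $\OO_M=\Z[\zeta]$ is a principal ideal domain whose units are generated by $\zeta$ and $\eta=1+\sqrt2$. It has one prime above $2$, with residue field $\mathbb F_2$. Elements and ideals coprime to $2$ are called \emph{odd}. Let $\sigma$, $\tau$ and $\rho=\sigma\tau$ be the involutions of $M$ fixing $\Q(i)$, $\Q(\sqrt2)$ and $\Q(\sqrt{-2})$, so that $\sigma\zeta=-\zeta$ and $\rho\zeta=\zeta^3$. We write $\N$ for the absolute norm. For Gaussian integers it is taken in $\Q(i)$, so that $\N y=|y|^2$.

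The quartic and quadratic residue symbols of $M$ are denoted by $(\cdot/\cdot)_4$ and $(\cdot/\cdot)_2$. A symbol without subscript is the quadratic residue symbol of $\Q(i)$. We call a function of one or two odd elements of $\OO_M$ \emph{periodic} if it depends only on their classes modulo $16$. Every element congruent to $1$ modulo $16$ is a fourth power in $\Q_2(\zeta)$. Hence Hilbert reciprocity \cite[Chapter VI, \S8]{Neu} gives, for odd $w$ and $z$,
\begin{equation}\label{recip}
\leg wz_4=\lambda(w,z)\leg zw_4
\end{equation}
with $\lambda$ periodic and $\lambda^4=1$. It also shows that $w\mapsto(\xi/w)_4$ is periodic whenever $\xi\in\OO_M$ divides a power of $2$.

For odd $w\in\OO_M$ we define
\[
\kappa(w):=\leg{\sigma w}{w}_4 .
\]
The next lemma adapts the computations in \cite[Sections 3.2, 4 and 5]{KM}. We need all the extra factors to be periodic, so we give the proof.

\begin{lemma}\label{symbol}
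There are periodic functions $\lambda_1,\lambda_2,\lambda_3$ with values in $\{\pm1,\pm i\}$ such that the following hold for odd $w,z\in\OO_M$.
\begin{enumerate}
\item[(a)] $\kappa(wz)=\lambda_1(w,z)\kappa(w)\kappa(z)(\sigma w/z)_2$.
\item[(b)] If $w=x+y\zeta$ with $x,y\in\Z[i]$ and $y$ odd, then $\kappa(w)=\lambda_2(w)(x/y)$.
\item[(c)] If $\N w$ is prime, then $(\rho w/w)_4=\lambda_3(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\kappa(wz)=\kappa(w)\kappa(z)(\sigma w/z)_4(\sigma z/w)_4$. As $\sigma$ fixes $i$, the last factor equals $(z/\sigma w)_4$, and (a) follows from \eqref{recip}.

In (b) we have $\sigma w=w-2\zeta y$, so that
\[
\kappa(w)=\leg{-2\zeta}{w}_4\lambda(y,w)\leg xy_4 .
\]
Let $\varpi$ be an odd Gaussian prime, and let $\pp$ be a prime of $M$ above it, of relative degree $f$. Since $\N\varpi\equiv1\bmod4$, Euler's criterion shows that $(x/\pp)_4$ is the $f$th power of the quartic symbol of $x$ modulo $\varpi$ in $\Q(i)$. The relative degrees above $\varpi$ add up to $2$. Thus $(x/y)_4=(x/y)$.

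For (c), note that $\zeta^2=1+\sqrt{-2}\,\zeta$, and write $w=b+c\zeta$ with $b,c\in\Z[\sqrt{-2}]$. Exactly one of $b,c$ is odd, and they are coprime because $\N w$ is prime. Suppose that $c$ is odd. From $\rho w=w-\sqrt2c$ we get
\[
\leg{\rho w}{w}_4=\leg{-\sqrt2}{w}_4\lambda(c,w)\leg bc_4 .
\]
Let $\mathfrak l$ be a prime of $\Z[\sqrt{-2}]$ dividing $c$. If $\mathfrak l\OO_M=\pp\cdot\rho\pp$, then $(b/\pp)_4$ and $(b/\rho\pp)_4$ are complex conjugates, so their product is $1$. If $\mathfrak l$ is inert, its residue field has order $\ell\equiv3\bmod4$, and $b^{(\ell^2-1)/4}\equiv1\bmod\mathfrak l$. Hence $(b/c)_4=1$. If $c$ is even, we apply this to $\zeta w=c+(b+\sqrt{-2}c)\zeta$ and use $(\rho(\zeta w)/\zeta w)_4=(\zeta^3/w)_4(\rho w/w)_4$.
\end{proof}

\begin{prop}\label{sequence}
There are a periodic function $\phi$ with $|\phi|\le1$ and a sequence $\{a_\nn\}_\nn$, supported on the odd ideals of $\OO_M$, such that $a_{(w)}=\phi(w)\kappa(w)$ for all odd $w$, and $a_\pp=e_p$ whenever $\N\pp=p$ is an odd prime.
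\end{prop}

\begin{proof}
We use the criterion of Leonard and Williams \cite[Theorem 2]{LW}, as recalled in \cite[Section 2]{KM}. Let $p\equiv1\bmod8$ be prime and $p=u^2-2v^2$ with $u>0$. Then $8\mid h(-8p)$ if and only if $u\equiv1,3\bmod8$. If $u\equiv1\bmod 8$, then $u$ is a square modulo $p$, and it is a fourth power if and only if $16\mid h(-8p)$.

Let $w$ have odd prime norm $p$, so that $p\equiv 1\bmod 8$, and write $w\cdot\tau w=u(w)+v(w)\sqrt2$. Then $u(w)$ is the sum of the squares of the coordinates of $w$ in the basis $1,\zeta,\zeta^2,\zeta^3$. As $v(w)$ is even, we have $u(\eta w)=3u(w)+4v(w)\equiv3u(w)\bmod8$. The criterion therefore reads
\[
e_p=\sum_{\substack{z\in\{w,\eta w\}\\ u(z)\equiv1\bmod 8}}\leg{u(z)}{z}_4 .
\]
Now $2u(z)\equiv\sigma z\cdot\rho z\bmod z$, so $(u(z)/z)_4=(8/z)_4\lambda_3(z)\kappa(z)$. Moreover,
\begin{equation}\label{unit}
\kappa(\xi z)=\leg{\sigma\xi}{z}_4\kappa(z)
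\end{equation}
for every unit $\xi$ and every odd $z$. Hence there is a periodic $\phi$ such that $e_p=\phi(w)\kappa(w)$ for every $w$ of odd prime norm $p$.

For such $w$ we have $|\kappa(w)|=1$. It follows that $|\phi(w)|\le1$ and $\phi(\xi w)(\sigma\xi/w)_4=\phi(w)$ for all units $\xi$. Every odd class modulo $16$ contains an element of prime norm, because every ray class contains a prime of degree one. So both relations hold for all odd $w$. By \eqref{unit}, the product $\phi(w)\kappa(w)$ then depends only on the ideal $(w)$.
\end{proof}

\section{Prerequisites}
From now on $0<\delta<1/100$ is a constant, eventually taken small in terms of $\epsilon$. Implied constants may depend on $\delta$, except that $O(\delta)$ in an exponent stands for an absolute multiple of $\delta$. We write $\N\mm\sim Y$ for $Y\le\N\mm<2Y$. A Gaussian integer is \emph{primary} if it is $1$ modulo $(1+i)^3$. Each odd ideal of $\Z[i]$ has exactly one primary generator.

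\subsection{The quadratic large sieve}
\begin{lemma}\label{LS}
Let $K$ be $\Q(i)$ or $M$, and choose any generator $m$ of each odd squarefree ideal $\mm$ of $K$. For $Y,Z\ge1$ and complex numbers $c_\nn$, we have
\[
\sum_{\N\mm\le Y}\Big|\sum_{\N\nn\le Z}c_\nn\leg m\nn_{K,2}\Big|^2\ll(YZ)^\delta(Y+Z)\sum_{\N\nn\le Z}|c_\nn|^2,
\]
where all sums run over odd squarefree ideals and the symbol is the quadratic residue symbol of $K$.
\end{lemma}

\begin{proof}
This is the dual form of \cite[Theorem 1.1]{GL} for the family of characters in \cite[Section 2]{GL}. As $K$ has class number one, the character attached there to $\mm$ is $(\xi m/\cdot)_{K,2}$, where $\xi$ lies in a fixed finite set of representatives for the units of $\OO_K[1/2]$ modulo squares. We sort the $\mm$ according to $\xi$ and absorb $(\xi/\nn)_{K,2}$ into $c_\nn$.
\end{proof}

\subsection{Hecke $L$-functions}
Let $\theta$ be a ray class character modulo $\mathfrak f$ of $K=\Q(i)$ or $M$, not necessarily primitive. Then $L(s,\theta)$ is entire unless $\theta$ is principal, in which case it has a simple pole at $s=1$ with residue $O(1)$. For $\re s\ge0$ and $|s-1|\ge1/4$ we have the convexity bound \cite[Chapter 5]{IK}
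\begin{equation}\label{convex}
L(s,\theta)\ll\big(\N\mathfrak f\,(1+|\im s|)^{[K:\Q]}\big)^{\frac12\max(1-\re s,\,0)+\delta}.
\end{equation}

Fix a character $\omega$ of $(\Z[i]/16)^\times$. For non-zero $d\in\Z[i]$, the formula
\[
\theta_d((y)):=\omega(y)\leg dy\qquad(y\text{ primary})
\]
defines a ray class character of $\Q(i)$ modulo $16d$. Write
\begin{equation}\label{dfactor}
d=\nu d_0d_1^2,\qquad\nu\in\{1,\,i,\,1+i,\,i(1+i)\},\quad d_0\text{ primary and squarefree}.
\end{equation}
The primitive character $\theta^*$ inducing $\theta_d$ has conductor $d_0$ times a divisor of $16$, and $\theta^*((y))=\omega(y)(\nu d_0/y)$ for primary $y$. In particular, $\theta_d$ can be principal only if $d_0=1$. We need the following variant of \cite[Theorem 2]{HB1}.

\begin{lemma}\label{moment}
Let $\re s=\frac12+2\delta$, $P\ge1+|\im s|$ and $D\ge P^2$. Then
\[
\sum_{0<\N d\le D}|L(s,\theta_d)|^2\ll D^{1+O(\delta)}.
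\]
\end{lemma}

\begin{proof}
We have $L(s,\theta_d)\ll D^\delta|L(s,\theta^*)|$. There are $O(D^{1/2})$ terms with $d_0=1$, and each is $\ll PD^{O(\delta)}$ by \eqref{convex}, which is acceptable.

For the other terms fix $\nu$ and $d_1$, and put $D_0=D/(\N d_1)^2$ and $Z=D_0^{1/2}PD^\delta$. Apply the approximate functional equation \cite[Theorem 5.3 and Proposition 5.4]{IK} to $\theta^*$, with test function $e^{u^2}$. The analytic conductor is $O(D_0P^2)$, so the terms with $\N\nn>Z$ contribute $O(1)$. In the remaining terms we move the integral defining the weight to $\re u=3\delta$. Stirling's formula gives
\[
L(s,\theta^*)\ll1+D^{O(\delta)}\sum_{s'\in\{s,1-\bar s\}}\int_{-\infty}^\infty\Big|\sum_{\N\nn\le Z}\frac{\theta^*(\nn)}{(\N\nn)^{s'+3\delta+iv}}\Big|e^{-v^2/2}\,dv .
\]
Here $\re s'+3\delta\ge\frac12+\delta$. Write $\nn=(1+i)^k\nn_0\nn_1^2$ with $\nn_0,\nn_1$ odd and $\nn_0$ squarefree. We use Minkowski's inequality in $v,k,\nn_1$, noting that $\sum_{k,\nn_1}2^{-k/2}(\N\nn_1)^{-1-2\delta}$ converges, and Lemma~\ref{LS} in $d_0,\nn_0$. This yields
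\[
\sum_{1<\N d_0\le D_0}|L(s,\theta^*)|^2\ll D^{O(\delta)}(D_0+Z)\ll\frac{D^{1+O(\delta)}}{\N d_1}.
\]
Summing over $\nu$ and $d_1$ proves the lemma.
\end{proof}

\subsection{Gauss sums}
Put $\ee(z)=\exp(2\pi i\re z)$. The lattice $\Z[i]$ is self-dual for the pairing $\ee(zz')$. For $h\in\Z[i]$ and primary $y$, let
\[
g(h,y):=\sum_{x\bmod y}\leg xy\ee\Big(\frac{hx}y\Big).
\]

\begin{lemma}\label{gauss}
The sum $g(h,y)$ is multiplicative in $y$. Let $\varpi$ be a primary prime.
\begin{enumerate}
\item[(a)] If $\varpi\nmid h$, then $g(h,\varpi)=(h/\varpi)(\N\varpi)^{1/2}$.
\item[(b)] If $\varpi^j\,\|\,h$ with $j\geq0$, then $g(h,\varpi^k)=0$ for $k\ge j+2$.
\item[(c)] We have $g(0,y)=\#(\Z[i]/y)^\times$ if $y$ is a square, and $g(0,y)=0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplicativity follows from the Chinese remainder theorem and the reciprocity law $(y/y')=(y'/y)$ for primary elements. In (a) we may take $h=1$. If $\varpi=a+bi$ has prime norm $p$, then $a$ is odd, and letting $x$ run over $\Z/p$ gives the classical Gauss sum $(a/p)_\Q\sqrt p$. The Legendre symbol here equals $(p/|a|)_\Q=(b^2/|a|)_\Q=1$. If $\varpi=-p$ with $p\equiv3\bmod 4$, then
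\[
g(1,\varpi)=\sum_{x\bmod p}\ee(-x^2/p)=\sum_{a,b\in\Z/p}e^{2\pi i(b^2-a^2)/p}=p .
\]
For (b), the sum vanishes on each class of $x$ modulo $\varpi$, because $\varpi^{k-1}\nmid h$. Part (c) is orthogonality of characters.
\end{proof}

\subsection{The sieve}
Theorem~\ref{main} will follow from two estimates for the sequence in Proposition~\ref{sequence}.

\begin{prop}\label{typeI}
For every $\epsilon>0$ and all $X,Y\ge1$, we have
\[
\sum_{\N\mm\le Y}\Big|\sum_{\N\nn\le X,\ \mm\mid\nn}a_\nn\Big|\ll_\epsilon X^\epsilon\big(X^{\frac56}+X^{\frac12}Y\big).
\]
\end{prop}

\begin{prop}\label{typeII}
Let $X\ge2$, let $1\le Y,T\le X$, and let $X-X/T\le X_0\le X$. Given complex numbers $\alpha_\mm,\beta_\nn$ of modulus at most $1$, put
\[
B:=\sum_{\N\mm\sim Y}\ \sum_{X_0<\N(\mm\nn)\le X}\alpha_\mm\beta_\nn a_{\mm\nn}.
\]
Then for every $\epsilon>0$ we have both
\begin{align}
B&\ll_\epsilon X^\epsilon\big(XY^{-\frac12}+X^{\frac12}Y^{\frac12}\big),\label{IIa}\\
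B&\ll_\epsilon X^\epsilon\big(X(YT)^{-\frac12}+X^{\frac12}YT\big).\label{IIb}
\end{align}
\end{prop}

To deduce the theorem, let $\Lambda$ and $\mu$ be the von Mangoldt and M\"obius functions on ideals of $\OO_M$, and put $U=X^{1/3}$. With subscripts restricting the norm, Vaughan's identity \cite{Vau} is
\[
\Lambda=\Lambda_{\le U}+\mu_{\le U}*\log\N-(\mu_{\le U}*\Lambda_{\le U})*1+\mu_{>U}*(\Lambda_{>U}*1).
\]
We sum it against $a_\nn$ over $\N\nn\le X$. The two convolutions in parentheses are at most $\log X$ in absolute value.

The first term contributes $O(U\log X)$. The second contributes $O(X^{5/6+\epsilon})$, by partial summation and Proposition~\ref{typeI}. The same proposition handles the part of the third term in which the argument $\mm$ of $\mu_{\le U}*\Lambda_{\le U}$ has norm at most $U$. The rest of the third term and all of the fourth are bilinear sums with $U<\N\mm\le U^2$. Splitting them dyadically and applying \eqref{IIa} with $T=1$ and $X_0=0$, we again get $O(X^{5/6+\epsilon})$. Therefore
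\[
\sum_{\N\nn\le X}a_\nn\Lambda(\nn)\ll_\epsilon X^{\frac56+\epsilon}.
\]
Ideals whose norm is not prime contribute $O(X^{1/2+\epsilon})$. There are four ideals of norm $p$ if $p\equiv1\bmod8$, while $e_p=0$ if $p\equiv5\bmod8$. So Proposition~\ref{sequence} and partial summation give Theorem~\ref{main}.

We now prove the two propositions. The proof of Proposition~\ref{typeI} uses \eqref{IIb}, which is established independently in Section~\ref{sII}.

\section{Proof of Proposition~\ref{typeI}}
For $\re s>1$, set
\[
F_\mm(s):=\sum_{\mm\mid\nn}a_\nn(\N\nn)^{-s}.
\]
The main step is the following lemma.

\begin{lemma}\label{series}
The function $F_\mm(s)$ continues to $\re s>\frac12$, holomorphically apart from at most a simple pole at $s=\frac34$, and has polynomial growth in $\frac12+\delta\le\re s\le2$ as $|\im s|\to\infty$. For $Y\ge1$ we have
\begin{align}
\sum_{\N\mm\sim Y}\big|\operatorname{Res}_{s=3/4}F_\mm(s)\big|&\ll Y^{O(\delta)},\label{residue}\\
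\sum_{\N\mm\sim Y}|F_\mm(s)|&\ll(Y|s|)^{1+O(\delta)}\qquad(\re s=\tfrac12+\delta).\label{line}
\end{align}
\end{lemma}

\begin{proof}
We may assume that $\mm$ is odd and coprime to $\sigma\mm$, since otherwise $F_\mm=0$. The prime factors of $\mm$ then lie above distinct Gaussian primes, all split in $M$. If $q$ is the primary generator of the norm of $\mm$ to $\Q(i)$, it follows that $\N q=\N\mm$ and $\Z[i]/q\cong\OO_M/\mm$. Choose $r\in\Z[i]$ with $16r\equiv-\zeta\bmod\mm$. For $x,y\in\Z[i]$ we then have
\[
\mm\mid x+y\zeta\iff x\equiv16ry\bmod q .
\]

\emph{Passing from ideals to elements.}
Fix a smooth, compactly supported function $\psi$ on $(0,\infty)$ with $\sum_{k\in\Z}\psi(\eta^{2k}u)=1$ for all $u>0$. If $w=x+y\zeta$ is odd, then exactly one of $x,y$ is odd, and $\zeta w=iy+x\zeta$. Hence exactly one of the eight elements $\zeta^jw$ has a primary coefficient of $\zeta$. The ratio $|w/\sigma w|$ is unchanged when $w$ is multiplied by $\zeta$, and grows by a factor $\eta^2$ when $w$ is multiplied by $\eta$. So the weights $\psi(|w/\sigma w|)$ add up to $1$ over those generators $w=x+y\zeta$ of an odd ideal for which $y$ is primary.

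We have $\N w=(\N y)^2|(x/y)^2-i|^2$. Thus Lemma~\ref{symbol}(b) and Proposition~\ref{sequence} give
\begin{equation}\label{elements}
F_\mm(s)=\sum_{y\text{ primary}}(\N y)^{-2s}\sum_{x\equiv16ry\bmod q}\phi_0(x,y)\leg xy\Phi_s\Big(\frac xy\Big).
\end{equation}
Here $\phi_0(x,y)$ equals $(\phi\lambda_2)(x+y\zeta)$ for even $x$ and $0$ for odd $x$, so it depends only on $x,y$ modulo $16$, and
\[
\Phi_s(z):=\psi\Big(\Big|\frac{z+\zeta}{z-\zeta}\Big|\Big)|z^2-i|^{-2s}.
\]

The function $\Phi_s$ vanishes near $\pm\zeta$ and is smooth on $\C$. For $\frac12+\delta\le\re s\le2$, its partial derivatives of order $j$ are $\ll_j|s|^j(1+|z|)^{-2-4\delta}$. Hence its Fourier transform $\widehat\Phi_s(\xi)=\int_\C\Phi_s(z)\ee(-\xi z)\,dz$, taken with respect to area, is holomorphic in $s$ and satisfies
\begin{equation}\label{decay}
\widehat\Phi_s(\xi)\ll_A(1+|\xi|/|s|)^{-A}\qquad\text{for every }A\geq0.
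\end{equation}
The periodization $\Psi(z)=\sum_{l\in16q\Z[i]}\Phi_s(z+l)$ is $O(1)$, and so is its $L^1$-norm on $\C/16q\Z[i]$, uniformly in $q$ and $s$. By Parseval's identity,
\begin{equation}\label{parseval}
\sum_{h\in\Z[i]}\Big|\widehat\Phi_s\Big(\frac h{16q}\Big)\Big|^2=\N(16q)\int_{\C/16q\Z[i]}|\Psi(z)|^2\,dz\ll\N q .
\end{equation}

\emph{Poisson summation.}
Let $1<\re s\le2$. If $y$ and $q$ have a common prime factor, it divides every $x$ in the inner sum of \eqref{elements}, and that sum vanishes. Otherwise, Poisson summation modulo $16qy$ turns it into
\[
\frac1{\N(16q)}\sum_{h\in\Z[i]}\widehat\Phi_s\Big(\frac h{16q}\Big)\sum_{\substack{x\bmod16qy\\ x\equiv16ry\bmod q}}\phi_0(x,y)\leg xy\ee\Big(\frac{hx}{16qy}\Big).
\]
Write $x=16ry+qyx_1+16qx_2$, with $x_1$ modulo $16$ and $x_2$ modulo $y$. The complete sum becomes
\[
\ee\Big(\frac{hr}q\Big)\leg qy g(h,y)\sum_{x_1\bmod16}\phi_0(qyx_1,y)\,\ee\Big(\frac{hx_1}{16}\Big).
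\]
This expression vanishes when $y$ and $q$ are not coprime, so we may use it for all primary $y$. The sum over $x_1$ has modulus at most $\N(16)$ and depends on $y$ only modulo $16$. Expanding it in the characters $\omega$ of $(\Z[i]/16)^\times$, we obtain
\begin{equation}\label{expansion}
F_\mm(s)=\frac1{\N q}\sum_\omega\sum_{h\in\Z[i]}c(\omega,h,\mm)\,\widehat\Phi_s\Big(\frac h{16q}\Big)G_\omega(s;h,q),
\end{equation}
where the $c(\omega,h,\mm)$ are independent of $s$ and of modulus at most $1$, and
\[
G_\omega(s;h,q):=\sum_{y\text{ primary}}\omega(y)\leg qy\frac{g(h,y)}{(\N y)^{2s}}.
\]
The interchange of sums is justified by \eqref{decay} and $|g(h,y)|\le\N y$.

\emph{Continuation.}
Suppose that $h\ne0$. By Lemma~\ref{gauss}, $G_\omega$ is an Euler product, with factor $1+\theta_{hq}((\varpi))(\N\varpi)^{1/2-2s}$ at each primary prime $\varpi\nmid h$. If $\varpi^j\,\|\,h$ with $j\geq1$, the factor is a sum of at most $j+2$ terms, each of modulus at most $1$ for $\re s\ge\frac12$. The product $\prod_\varpi(1-\theta_{hq}((\varpi))^2(\N\varpi)^{1-4s})$ converges absolutely for $\re s>\frac12$. Therefore
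\begin{equation}\label{hnonzero}
G_\omega(s;h,q)=L(2s-\tfrac12,\theta_{hq})E_\omega(s;h,q),
\end{equation}
where $E_\omega$ is holomorphic for $\re s>\frac12$ and $E_\omega\ll(\N h)^\delta$ for $\re s\ge\frac12+\delta$. For $h=0$, Lemma~\ref{gauss}(c) gives
\begin{equation}\label{hzero}
G_\omega(s;0,q)=\frac{L(4s-2,\theta_q^2)}{L(4s-1,\theta_q^2)},
\end{equation}
and $1/L(4s-1,\theta_q^2)\ll1$ for $\re s\ge\frac12+\delta$. In both cases the only possible pole is a simple one at $s=\frac34$. By \eqref{convex} and \eqref{decay}, the series \eqref{expansion} converges locally uniformly in $\frac12<\re s\le2$ away from that point. This gives the continuation and the polynomial growth.

It remains to average over $\N\mm\sim Y$, and we may fix $\omega$. By the divisor bound, a given $d\ne0$ equals $hq$ for $O((\N d)^\delta)$ pairs $(\mm,h)$. Also, $|h/16q|\le R$ implies $\N(hq)\le(32YR)^2$.

\emph{The residues.}
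The term $h=0$ contributes $O(1/Y)$ for each $\mm$. A term with $h\neq0$ has a pole only if $hq=\nu d_1^2$, in the notation of \eqref{dfactor}. For $R\ge1$, there are $\ll(YR)^{1+O(\delta)}$ such pairs $(\mm,h)$ with $R\le1+|h/16q|<2R$. By \eqref{decay} and \eqref{hnonzero}, each contributes $\ll Y^{-1}R^{-2}(YR)^{O(\delta)}$. Summing over $R=1,2,4,\dots$ proves \eqref{residue}.

\emph{The line $\re s=\frac12+\delta$.}
Put $P=2+2|\im s|$, so that $P\asymp|s|$. By \eqref{hzero} and \eqref{convex}, the terms with $h=0$ contribute $\ll(YP^2)^{1/2+\delta}$ in total, which is acceptable. Let $R=P(YP)^\delta$ and $D=(32YR)^2$. The terms with $|h/16q|>R$ contribute $O(1)$, by \eqref{convex} and \eqref{decay} with $A$ large in terms of $\delta$. By \eqref{hnonzero} and the Cauchy--Schwarz inequality, the remaining terms contribute
\[
\ll\frac{D^{O(\delta)}}Y\Big(\sum_{\N\mm\sim Y}\sum_h\Big|\widehat\Phi_s\Big(\frac h{16q}\Big)\Big|^2\Big)^{\frac12}\Big(\sum_{0<\N d\le D}|L(2s-\tfrac12,\theta_d)|^2\Big)^{\frac12}.
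\]
The first sum is $O(Y^2)$ by \eqref{parseval}, and the second is $\ll D^{1+O(\delta)}$ by Lemma~\ref{moment}. This proves \eqref{line}.
\end{proof}

We can now prove Proposition~\ref{typeI}. It suffices to treat a dyadic range $\N\mm\sim Y$ with $Y\le X$ and $X\ge4$. Put
\[
T=2+X^{1/3}/Y,
\]
so that $2\le T\le X$. Choose a smooth non-increasing function $W$ that equals $1$ on $[0,1-1/T]$, vanishes on $[1,\infty)$, and satisfies $W^{(j)}\ll_jT^j$. For $\frac12\le\re s\le2$, its Mellin transform satisfies $\widetilde W(s)\ll_A|s|^{-1}(1+|s|/T)^{-A}$. We have
\[
\sum_{\mm\mid\nn}a_\nn W\Big(\frac{\N\nn}X\Big)=\frac1{2\pi i}\int_{\re s=2}F_\mm(s)\widetilde W(s)X^s\,ds .
\]
Moving the contour to $\re s=\frac12+\delta$ and applying Lemma~\ref{series}, we find that
\begin{equation}\label{smooth}
\sum_{\N\mm\sim Y}\Big|\sum_{\mm\mid\nn}a_\nn W\Big(\frac{\N\nn}X\Big)\Big|\ll X^{O(\delta)}\big(X^{\frac34}+X^{\frac12}YT\big).
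\end{equation}

For $u>0$ we have
\[
\mathbf 1_{u\le1}-W(u)=\int_{1-1/T}^1|W'(v)|\,\mathbf 1_{v<u\le1}\,dv,
\]
and $|W'|$ has integral $1$. So replacing $W$ by the sharp cutoff changes the left side of \eqref{smooth} by at most
\[
\sup_{X-X/T\le X_0\le X}\ \sum_{\N\mm\sim Y}\Big|\sum_{X_0<\N(\mm\nn)\le X}a_{\mm\nn}\Big|\ll X^\delta\big(X(YT)^{-\frac12}+X^{\frac12}YT\big).
\]
Here we used \eqref{IIb} with $\beta_\nn=1$ and suitable $\alpha_\mm$ of modulus $1$. Since $YT=2Y+X^{1/3}$, this bound and \eqref{smooth} are both $\ll X^{O(\delta)}(X^{5/6}+X^{1/2}Y)$. Proposition~\ref{typeI} follows.

\section{Proof of Proposition~\ref{typeII}}\label{sII}
All ideals in this section are odd. Fix a generator for each of them, writing $m,n$ for the generators of $\mm,\nn$, and put $\chi_\mm(\nn)=(\sigma m/\nn)_2$. By Lemma~\ref{symbol}(a) and Proposition~\ref{sequence},
\[
a_{\mm\nn}=\phi(mn)\lambda_1(m,n)\kappa(m)\kappa(n)\chi_\mm(\nn).
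\]
We fix the classes of $m$ and $n$ modulo $16$ and absorb $\kappa(m)$ and $\kappa(n)$ into the coefficients. It then suffices to bound $B$ with $\chi_\mm(\nn)$ in place of $a_{\mm\nn}$.

Next we separate the variables in the cutoff. Let $X_1=\lfloor X_0\rfloor+\frac12$ and $X_2=\lfloor X\rfloor+\frac12$. The interval $[\log X_1,\log X_2]$ has length $O(T^{-1}\log X)$, and its endpoints are at distance at least $1/(3X)$ from the logarithm of any positive integer. Convolve its indicator function with the uniform probability density on $[-1/(4X),1/(4X)]$. Fourier inversion gives, for all integers $l\geq1$,
\[
\mathbf 1_{X_0<l\le X}=\int_{-\infty}^\infty k(t)\,l^{-it}\,dt,\qquad k(t)\ll\min\Big(\frac{\log X}T,\frac1{|t|},\frac X{t^2}\Big).
\]
The suprema of $|k|$ on the intervals $[jT,(j+1)T]$, $j\in\Z$, add up to $O(T^{-1}\log X)$. With $Z=X/Y$, we conclude that
\begin{equation}\label{window}
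B\ll\frac{\log X}T\sup_I\int_I|S(t)|\,dt,\qquad S(t):=\sum_{\N\mm\sim Y}\sum_{\N\nn\le Z}\frac{\alpha_\mm\beta_\nn\chi_\mm(\nn)}{\N(\mm\nn)^{it}},
\end{equation}
where $I$ runs over the intervals of length $T$.

To prove \eqref{IIa}, write $m=m_0m_1^2$ and $\nn=\nn_0\nn_1^2$ with $m_0$ and $\nn_0$ squarefree, where $m_1$ is the chosen generator of an ideal $\mm_1$. Then $\chi_\mm(\nn)$ equals $(\sigma m_0/\nn_0)_2$ if $\sigma m_1$ is coprime to $\nn_0\nn_1$ and $\sigma m_0$ is coprime to $\nn_1$, and it vanishes otherwise. For fixed $\mm_1$ and $\nn_1$, these conditions can be absorbed into the coefficients. The Cauchy--Schwarz inequality and Lemma~\ref{LS} give
\[
S(t)\ll X^\delta\sum_{\N\mm_1\le2Y}\ \sum_{\N\nn_1\le Z}\frac{(YZ)^{\frac12}(Y+Z)^{\frac12}}{\N\mm_1\,\N\nn_1}\ll X^{\frac12+2\delta}(Y+Z)^{\frac12}.
\]
Together with \eqref{window}, this proves \eqref{IIa}.

For \eqref{IIb} we also exploit the average over $t$, by the method of Hal\'asz and Montgomery \cite{Mon}. Write $|S(t)|=b(t)S(t)$ with $b$ measurable and $|b(t)|=1$. Applying the Cauchy--Schwarz inequality in $\nn$ and expanding the square, we get
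\begin{align*}
\Big(\int_I|S(t)|\,dt\Big)^2&\ll Z\sum_\nn e^{-\N\nn/Z}\Big|\sum_{\N\mm\sim Y}\alpha_\mm\chi_\mm(\nn)\int_I\frac{b(t)}{\N(\mm\nn)^{it}}\,dt\Big|^2\\
&\le ZT\sum_{\N\mm,\N\mm'\sim Y}\int_{-T}^T\Big|\sum_\nn\chi_\mm\chi_{\mm'}(\nn)(\N\nn)^{-iv}e^{-\N\nn/Z}\Big|\,dv .
\end{align*}
Now $\chi_\mm\chi_{\mm'}$ is a ray class character of $M$ modulo $16\sigma(mm')$, which has norm $O(Y^2)$. It can be principal only if $\mm\mm'$ is a square. The innermost sum equals
\[
\frac1{2\pi i}\int_{\re s=2}L(s+iv,\chi_\mm\chi_{\mm'})\Gamma(s)Z^s\,ds .
\]
We move the contour to $\re s=\delta$ and use \eqref{convex} with $[M:\Q]=4$. For $|v|\le T$, this bounds the sum by
\[
\ll\mathbf 1_{\mm\mm'=\square}\,Z\,|\Gamma(1-iv)|+X^{O(\delta)}YT^2 .
\]
There are $O(Y\log2Y)$ pairs for which $\mm\mm'$ is a square, and $|\Gamma(1-iv)|$ is integrable. Hence
\[
\Big(\int_I|S(t)|\,dt\Big)^2\ll X^{O(\delta)}\big(Z^2YT+ZY^3T^4\big).
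\]
Substituting this into \eqref{window} and recalling that $Z=X/Y$, we obtain
\[
B\ll X^{O(\delta)}\big(X(YT)^{-\frac12}+X^{\frac12}YT\big).
\]
This is \eqref{IIb}. Proposition~\ref{typeII} is proved, and with it Theorem~\ref{main}.

\end{document}
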